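\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmk}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{notation}{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\flow}{\mathrm{sf}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
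\newcommand{\limone}{\varprojlim\nolimits^1}

\title{Excision of the Essential Spectrum and the Homotopy Type of Spaces of Commuting Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral flow extracts a homotopy invariant from the discrete eigenvalues of a family of operators. We prove that, in great generality, the discrete eigenvalues and their eigenspaces carry all the homotopy invariants of a norm-continuous family. Let $J$ be a locally split ideal of a separable unital $C^*$-algebra, and consider the representations in which exactly the elements of $J$ act compactly. We show that restriction to $J$ is a weak homotopy equivalence onto the space of representations of $J$ by compact operators, and that it classifies families up to asymptotic unitary equivalence. This fails without local splitting. As applications, we extend Kuiper's theorem to commuting operators with joint spectrum in any continuum, and we compute the homotopy groups of the space of commuting self-adjoint tuples with an arbitrary prescribed essential spectrum. For polyhedral spectra, continuous enumeration of eigenvalues gives a complete invariant of loops.
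\end{abstract}

\noindent\textit{Keywords:} Spectral flow, Commuting operators, Kuiper's theorem, Voiculescu's theorem, Connective K-homology

\section{Introduction}

We begin with two classical theorems about the norm topology. Let $\cH$ be a separable infinite-dimensional Hilbert space, let $\cK$ be the algebra of compact operators, and let $\cU_\infty(\cH,1)$ be the group of unitaries $U$ with $U-1\in\cK$.

\begin{thmk}[Kuiper \cite{Kui65}]\label{T:Kuiper}
The unitary group of $\cH$ is contractible.
\end{thmk}

\begin{thmk}[Atiyah--Singer \cite{AS69}]\label{T:AS}
The mapping $T\mapsto-\exp(i\pi T)$ is a homotopy equivalence from the space of self-adjoint contractions with essential spectrum $\{-1,1\}$ to $\cU_\infty(\cH,1)$.
\end{thmk}

The mapping in Theorem~\ref{T:AS} remembers the eigenvalues in $(-1,1)$ and their eigenspaces, and forgets what happens on the essential spectrum. The theorem says that no homotopy invariant is lost. In Theorem~\ref{T:Kuiper} the essential spectrum may fill the circle, so there is nothing to remember, and there are no invariants. We show that both statements are instances of one principle, which holds for commuting tuples with any essential spectrum and also for non-commuting operators.

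Let $A$ be a separable unital $C^*$-algebra and $J\neq A$ a closed two-sided ideal. Let $\Rep(A)$ be the space of unital representations of $A$ on $\cH$, and put
\[
\cR(A,J):=\{\pi\in\Rep(A)\mid \pi^{-1}(\cK)=J\},\qquad
\cD(J):=\{\text{$*$-homomorphisms }J\to\cK\}.
\]
These spaces carry the topology of pointwise norm convergence. We call $r\pi:=\pi|_J$ the \emph{discrete part} of $\pi$. A \emph{family} over a space $Y$ is a continuous mapping $y\mapsto\pi_y$ into one of these spaces. Two families are \emph{asymptotically unitarily equivalent}, written $\pi\sim\pi'$, if there is a norm-continuous unitary-valued function $u$ on $Y\times[1,\infty)$ with
\[
\lim_{t\to\infty}\ \sup_{y\in Y}\|u(y,t)\pi_y(a)u(y,t)^*-\pi'_y(a)\|=0\qquad\text{for each }a.
\]
The ideal $J$ is \emph{locally split} if every finite-dimensional operator system in $A/J$ has a unital completely positive lifting to $A$. This is automatic if $A/J$ is nuclear, for instance commutative, or if $A$ is exact (see \cite[Chapter 9 and Appendix C]{BO08}). Our main result is the following;

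\begin{thm}[excision]\label{T:main}
Let $J$ be locally split, and let $Y$ be a separable metrisable space.
\begin{enumerate}[(i)]
\item Two families $\pi,\pi':Y\to\cR(A,J)$ satisfy $\pi\sim\pi'$ if and only if $r\pi\sim r\pi'$.
\item For each family $\phi:Y\to\cD(J)$ there is a family $\pi:Y\to\cR(A,J)$ with $r\pi\sim\phi$.
\item The mapping $r:\cR(A,J)\to\cD(J)$ is a weak homotopy equivalence. It induces a bijection on homotopy classes of families over $Y$.
\end{enumerate}
\end{thm}

Now let $A=C(X)$ with $X$ compact and metrisable. If $X\subseteq\R^d$, then $\Rep(C(X))$ is the space of commuting self-adjoint $d$-tuples with joint spectrum in $X$, in the norm topology. The \emph{essential spectrum} $\ess(\pi)$ is the closed set $F$ with $\pi^{-1}(\cK)=C_0(X\setminus F)$. For a non-empty closed set $K\subseteq X$ and $J=C_0(X\setminus K)$, we denote the above spaces by $\cR(X,K)$ and $\cD(X,K)$. A point of $\cD(X,K)$ is a discrete closed set of eigenvalues in $X\setminus K$, labelled by orthogonal finite-dimensional eigenspaces. We can also let the essential spectrum move. Put
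\[
\cN(X,K):=\{\pi\mid \ess(\pi)\subseteq K,\text{ and $\ess(\pi)$ meets every component of }K\}.
\]

\begin{thm}\label{T:moving}
For every such pair $(X,K)$, the inclusion $\cR(X,K)\subseteq\cN(X,K)$ and the mapping $r:\cN(X,K)\to\cD(X,K)$ are weak homotopy equivalences.
\end{thm}

The pairs $(\T,\T)$ and $([-1,1],\{-1,1\})$ correspond to Theorems~\ref{T:Kuiper} and~\ref{T:AS}. No regularity of $K$ is needed, and this remains so when we compute the homotopy groups. Let $k_*$ denote connective K-homology.

\begin{thm}\label{T:groups}
Let $X$ be a connected compact polyhedron, and let $K$ be any non-empty closed subset. Write $K=\bigcap_m K_m$, where $K_1\supseteq K_2\supseteq\cdots$ are compact subpolyhedra all of whose components meet $K$. Then $\cR(X,K)$ is path-connected, and for $n\geq1$ there is an exact sequence
\[
0\longrightarrow\limone k_{n+1}(X,K_m)\longrightarrow\pi_n(\cR(X,K))\longrightarrow\varprojlim k_n(X,K_m)\longrightarrow0.
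\]
In particular, $\pi_n(\cR(X,K))\cong k_n(X,K)$ if $K$ is a subpolyhedron.
\end{thm}

One can take for $K_m$ the union of the closed simplices of the $m$-th barycentric subdivision that meet $K$. Here are some concrete consequences;

\begin{cor}\label{C:examples}
The following assertions hold in the norm topology:
\begin{enumerate}[(i)]
\item If $X$ is compact, metrisable and connected, then $\Rep(C(X))$ is weakly contractible. In particular, so is the space of commuting $d$-tuples of unitaries.
\item Let $K\subseteq\T$ be closed and non-empty. The unitaries with essential spectrum $K$ form a path-connected space. Its even homotopy groups vanish, and each odd one is a direct product of copies of $\Z$, one for each component of $\T\setminus K$.
\item Let $K\subseteq\C$ be compact and non-empty. The normal operators with essential spectrum $K$ form a path-connected space. For odd $n$, its $n$-th homotopy group is the reduced \v{C}ech homology group of $K$ in degree zero. For even $n\geq2$, it is a direct product of copies of $\Z$, one for each bounded component of $\C\setminus K$.
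\item For $d\geq2$, the space of commuting bounded self-adjoint $d$-tuples with $T_1^2+\dots+T_d^2$ Fredholm has the weak homotopy type of the $d$-th space of the connective K-theory spectrum. In particular, the normal Fredholm operators have that of $BU$.
\end{enumerate}
\end{cor}

Our starting point is the work of Azamov, Daniels and Tanaka \cite{ADT21}. They prove that a continuous path of multisets accumulating at a basepoint admits a continuous enumeration, and they obtain the spectral flow of a loop in $\cU_\infty(\cH,1)$ by adding the winding numbers of its eigenvalues. They also point out the connection with the Dold--Thom theorem. For a polyhedral pair, their construction assigns a class in $H_1(X,K)$ to a loop in $\cN(X,K)$. We show in Theorem~\ref{T:flow} that this class determines the loop up to homotopy.

The homotopy groups of $\cD(X,K)$ for polyhedral pairs were found by Segal \cite{Seg77}; see also \cite{DN90}. This covers the polyhedral case with one-point essential spectrum, and we use it as an input. Kubota \cite{Kub16} relates commuting Fredholm tuples to Segal's spaces and defines their joint spectral flow, so the invariant in Corollary~\ref{C:examples}~(iv) is his. Group completions of representation spaces are compared with E-theory in \cite{Bun26}, and asymptotic problems for commuting normal operators are studied by K-homology in \cite{MT05}. When $Y$ is a point, Theorem~\ref{T:main}~(i) is a form of Voiculescu's theorem \cite{Voi76}. The parametrised versions of that theorem in \cite{PPV79,Kas80,DE01} concern families which are only $*$-strongly continuous in the parameter, whereas norm continuity is the issue here. Norm-continuous representations of continuous fields of nuclear algebras were constructed by Blanchard \cite{Bla97}, whose theorem enters the proof of Theorem~\ref{T:moving}.

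We divide the proof of Theorem~\ref{T:main} into a uniqueness statement and an existence statement. Both rest on one observation: by local splitting, the part of a representation lying far out along an approximate unit of $J$ can be almost embedded in one \emph{fixed} representation of $A/J$, with an error independent of the given representation. The use of quasicentral approximate units and of an infinite shift comes from Arveson's proof of Voiculescu's theorem \cite{Arv77}. Theorem~\ref{T:Kuiper} is used in the proof.

In \S\ref{S:families} we set up a calculus of asymptotic intertwiners, and in \S\ref{S:excision} we prove Theorem~\ref{T:main}. Commuting operators and their spectral flow are treated in \S\ref{S:commuting}. Appendix~\ref{S:appendix} shows that Theorem~\ref{T:main} is false for general ideals.

\section{Families of Representations}\label{S:families}

The aim of this section is Proposition~\ref{P:absorb}, a norm-continuous version of Voiculescu's absorption theorem.

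\begin{notation}
All Hilbert spaces are separable, and $Y$ is separable and metrisable. A family $\pi$ of unital representations of $A$ may act on any fixed Hilbert space $\cH_\pi$. Direct sums are moved back to $\cH$ by a fixed unitary when necessary. We write $\pi^\infty:=\pi\otimes1$ on $\cH_\pi\otimes\ell^2$. The standard basis of $\ell^2$ is $\delta_0,\delta_1,\dots$, and $S$ is the unilateral shift. We fix a set $C\subseteq A$ with dense linear span, consisting of $0$, $1$ and a sequence of contractions tending to $0$. Thus $C$ is compact.
\end{notation}

\subsection{Asymptotic intertwiners}

For operator-valued functions on $Y\times[1,\infty)$, we write $x\approx x'$ if $\sup_y\|x(y,t)-x'(y,t)\|\to0$ as $t\to\infty$.

\begin{defn}
An \emph{intertwiner} $x:\sigma\to\pi$ of two families is a bounded norm-continuous function $x:Y\times[1,\infty)\to\cB(\cH_\sigma,\cH_\pi)$ such that $x\sigma(a)\approx\pi(a)x$ for all $a\in A$.
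\end{defn}

It suffices to check this condition for $a\in C$. Sums, products, adjoints and finite matrices of intertwiners are intertwiners. So is $x\otimes b:\sigma^\infty\to\pi^\infty$ for any $b\in\cB(\ell^2)$. If $x^*x\approx1$ and $xx^*\approx1$, then $x|x|^{-1}$ is defined and unitary for large $t$, so that $\sigma\sim\pi$.

\begin{lem}\label{L:homotopy}
If $\pi\sim\pi'$ are families in a unitarily invariant subspace of $\Rep(A)$, then they are homotopic in this subspace.
\end{lem}
\begin{proof}
The families $u(\cdot,t)\pi u(\cdot,t)^*$ extend continuously to $t=\infty$ by $\pi'$. By Theorem~\ref{T:Kuiper}, the function $u(\cdot,1)$ is homotopic to the constant $1$.
\end{proof}

\begin{lem}\label{L:shift}
Let $q:\sigma\to\sigma$ and $v:\sigma^\infty\to\pi$ be intertwiners with $q=q^*\approx q^2$ and $v^*v\approx q\otimes1$. Then there is an intertwiner $u:\sigma\oplus\pi\to\pi$ with $u^*u\approx q\oplus1$ and $uu^*\approx1$.
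\end{lem}
\begin{proof}
Let $\iota\xi:=\xi\otimes\delta_0$, and let $u$ be the row $\bigl(v\iota,\ v(1\otimes S)v^*+1-vv^*\bigr)$. Both relations follow by multiplying out, using $v(q\otimes1)\approx v$, $S^*S=1$ and $\iota\iota^*+1\otimes SS^*=1$.
\end{proof}

\subsection{Patching of isometries}

Infinite multiplicity lets us turn pointwise choices into continuous ones without increasing the error;

\begin{lem}\label{L:patch}
Let $\pi$ be a family over a separable metrisable space $Z$, and let $\cH_0$ be a Hilbert space. Let $\epsilon:Z\to(0,\infty)$, $g:Z\to\cB(\cH_0)$ and $h:Z\times C\to\cB(\cH_0)$ be norm-continuous. Suppose that for each $z$ there is an isometry $V:\cH_0\to\cH_\pi$ with
\begin{equation}\label{E:patch}
\max_{a\in C}\|Vh(z,a)-\pi_z(a)Vg(z)\|<\epsilon(z).
\end{equation}
Then there are isometries $V(z):\cH_0\to\cH_\pi\otimes\ell^2$, norm-continuous in $z$, which satisfy \eqref{E:patch} with $\pi^\infty$ in place of $\pi$.
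\end{lem}
\begin{proof}
For fixed $V$, condition \eqref{E:patch} is open in $z$. Hence there are a countable locally finite partition of unity $(\chi_k)$ and isometries $V_k$, such that $V_k$ satisfies \eqref{E:patch} wherever $\chi_k>0$. Put $V(z):=\sum_k\chi_k(z)^{1/2}V_k\otimes\delta_k$. The estimate holds because a column $(x_k)$ has norm at most $(\sum_k\|x_k\|^2)^{1/2}$.
\end{proof}

\subsection{Absorption}

\begin{thm}[{\cite{Voi76}}]\label{T:Voi}
Let $B\subseteq\cB(\cH)$ be a separable $C^*$-algebra containing $1$, and let $\tau$ be a unital representation of $B$ vanishing on $B\cap\cK$. Then there is an isometry $V:\cH_\tau\to\cH$ such that $V\tau(b)-bV$ is compact for all $b\in B$.
\end{thm}

Apply this to $\tau^\infty$, and put $V_s:=V(\,\cdot\otimes\xi_s)$, where $(\xi_s)_{s\geq1}$ is a norm-continuous path of unit vectors tending weakly to $0$ in $\ell^2$. We obtain a norm-continuous path of isometries $V_s:\cH_\tau\to\cH$ with
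\begin{equation}\label{E:Voi}
\lim_{s\to\infty}\|V_s\tau(b)-bV_s\|=0,\qquad b\in B.
\end{equation}

\begin{pro}\label{P:absorb}
Let $\pi,\sigma:Y\to\Rep(A)$ be families with $\|\sigma_y(a)\|\leq\|\pi_y(a)+\cK\|$ for all $y$ and $a$. Then $\pi\oplus\sigma\sim\pi$.
\end{pro}
\begin{proof}
The $C^*$-algebra $B$ generated by all the $\pi_y(A)$ is separable. Let $\tau$ be a unital representation of $B$ with kernel $B\cap\cK$ and with $\tau\cong\tau^\infty$. Put $\hat\pi_y:=\tau\circ\pi_y$. With $V_s$ as in \eqref{E:Voi}, the functions
\[
y\longmapsto\max_{a\in C}\|V_s\hat\pi_y(a)-\pi_y(a)V_s\|
\]
are equicontinuous and tend to $0$ pointwise as $s\to\infty$. Hence there are a locally finite partition of unity $(\chi_k)$ on $Y\times[1,\infty)$ and numbers $s_k$, such that this maximum is less than $1/t$ whenever $\chi_k(y,t)>0$ and $s\geq s_k$. If $s(y,t):=\sum_k\chi_k(y,t)s_k$, then $V_{s(y,t)}$ is an isometric intertwiner $\hat\pi\to\pi$.

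For each $y$, the representation $\sigma_y^\infty$ factors through $\hat\pi_y(A)$, which contains no non-zero compact operator. By \eqref{E:Voi}, Lemma~\ref{L:patch} applies to $\hat\pi$ over $Y\times[1,\infty)$ with $g=1$, $h=\sigma_y^\infty(a)$ and $\epsilon=1/t$. It gives an isometric intertwiner $\sigma^\infty\to\hat\pi^\infty\cong\hat\pi$. Compose the two intertwiners, and apply Lemma~\ref{L:shift} with $q=1$.
\end{proof}

\section{Excision of the Essential Part}\label{S:excision}

\begin{notation}
Let $J\neq A$ be a locally split ideal. We fix $\rho\in\Rep(A)$ with kernel $J$ and with $\rho\cong\rho^\infty$, and regard it as a constant family.
\end{notation}

\subsection{An outline of the argument}

It is convenient to compare discrete parts without reference to their null spaces. The following notion is a parametrised form of the asymptotic Murray--von Neumann equivalence of \cite{Gab20};

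\begin{defn}
Two families $\phi,\phi':Y\to\cD(J)$ are \emph{matched}, if there is a bounded norm-continuous function $w:Y\times[1,\infty)\to\cB(\cH)$ such that for all $j\in J$
\begin{equation}\label{E:match}
w\phi(j)\approx\phi'(j)w,\qquad w^*w\phi(j)\approx\phi(j),\qquad ww^*\phi'(j)\approx\phi'(j).
\end{equation}
\end{defn}

Theorem~\ref{T:main} will be deduced from two propositions:

\begin{pro}[uniqueness]\label{P:unique}
If two families $\pi,\pi':Y\to\cR(A,J)$ have matched discrete parts, then $\pi\sim\pi'$.
\end{pro}

\begin{pro}[existence]\label{P:exist}
Each family $\phi:Y\to\cD(J)$ is matched with the discrete part of a family $\pi:Y\to\cR(A,J)$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{T:main} via Propositions~\ref{P:unique} and~\ref{P:exist}]
(A) Asymptotically unitarily equivalent discrete parts are matched, so (i) follows from Proposition~\ref{P:unique}. Let $J^+$ be $J$ with a new unit adjoined. Then $\cD(J)=\cR(J^+,J)$, and $J$ is locally split in $J^+$. Proposition~\ref{P:unique} for this pair shows that matched families in $\cD(J)$ are asymptotically unitarily equivalent. Hence (ii) follows from Proposition~\ref{P:exist}.

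(B) The space $\cD(J)$ is itself separable and metrisable. Applying (ii) to its identity mapping, we get a continuous $s:\cD(J)\to\cR(A,J)$ with $rs\sim\id$. For any family $\pi$ we have $rsr\pi\sim r\pi$, and so $sr\pi\sim\pi$ by (i). Lemma~\ref{L:homotopy} gives homotopies
\begin{equation}\label{E:inverse}
rs\simeq\id,\qquad sr\pi\simeq\pi.
\end{equation}
Thus $r$ is bijective on homotopy classes of families, and in particular on path components. If $\pi$ is a family over a sphere and $r\pi$ is null-homotopic, then so is $\pi$. Hence $r$ is injective on homotopy groups. Since $rs$ is a homotopy equivalence, $r$ is surjective on homotopy groups at each basepoint in the image of $s$. Every path component contains such a point, and (iii) follows.
\end{proof}

\subsection{An approximate unit}

By \cite{Arv77}, the ideal $J$ has an approximate unit $(e_n)_{n\geq0}$ of positive contractions with
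\[
e_{n+1}e_n=e_n,\qquad \lim_{n\to\infty}\|[e_n,a]\|=0\quad(a\in A).
\]
These properties pass to subsequences. Local splitting is used only in the next lemma, where the point is that $n$ does not depend on $\sigma$;

\begin{lem}\label{L:local}
Let $\epsilon>0$. For all large $n$ the following holds. For every unital representation $\sigma$ of $A$ there is an isometry $V:\cH_\sigma\to\cH_\rho$ with
\[
\|(V\sigma(a)-\rho(a)V)\,\sigma(1-e_n)\|<\epsilon,\qquad a\in C.
\]
\end{lem}
\begin{proof}
Only the finitely many $a\in C$ with $\|a\|\geq\epsilon/2$ need attention. Denote classes in $A/J$ by a dot. Choose a finite-dimensional operator system containing $\dot a$ and $\dot a^*\dot a$ for these $a$, and a unital completely positive lifting $\lambda$ of it. Then
\[
j_a:=a^*a-a^*\lambda(\dot a)-\lambda(\dot a)^*a+\lambda(\dot a^*\dot a)\in J.
\]
For large $n$ we have $\|(1-e_n)j_a(1-e_n)\|<\epsilon^2/2$.

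Given $\sigma$, Arveson's extension theorem extends $\sigma\circ\lambda$ to a unital completely positive map $\psi$ on $A/J\cong\rho(A)$. Let $\psi=W^*\tau(\cdot)W$ be its minimal Stinespring dilation, and take $V_s$ as in \eqref{E:Voi} for $B=\rho(A)$. The isometries $V:=V_sW$ satisfy $V^*\rho(b)V\to\psi(\dot b)$ for all $b\in A$. Therefore
\[
(V\sigma(a)-\rho(a)V)^*(V\sigma(a)-\rho(a)V)\longrightarrow\sigma(j_a)
\]
in norm as $s\to\infty$. Any large $s$ gives the claim.
\end{proof}

Put $f_0:=e_1^{1/2}$ and $f_n:=(e_{n+1}-e_n)^{1/2}$ for $n\geq1$. Then
\begin{equation}\label{E:f}
\sum_{n\leq m}f_n^2=e_{m+1},\qquad f_ne_k=0\quad(k<n),\qquad f_ne_k=f_n\quad(k\geq n+2).
\end{equation}
We replace $(e_n)$ by a subsequence, so that Lemma~\ref{L:local} holds for $e_n$ with $\epsilon=2^{-n}$, and so that $\|[f_n,a]\|\leq2^{-n}$ for $a\in C$ and $n\geq1$. The latter is possible because the square root is a uniform limit of polynomials on $[0,1]$. If $g\in A$ is a contraction with $e_ng=0$, then the isometry of Lemma~\ref{L:local} satisfies
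\begin{equation}\label{E:local}
\|V\sigma(ga)-\rho(a)V\sigma(g)\|<\|[g,a]\|+2^{-n},\qquad a\in C.
\end{equation}
We define $e_t$ for real $t\geq0$ by linear interpolation. Note that $e_{t+2}e_t=e_t$.

\begin{cor}\label{C:tail}
For each family $\pi:Y\to\Rep(A)$ there is an intertwiner $v:\pi\to\rho$ with $v^*v=\pi(1-e_t)$.
\end{cor}
\begin{proof}
Let $g_t:=(1-e_t)^{1/2}$, so that $e_ng_t=0$ for $n=\lfloor t\rfloor-1$. By \eqref{E:local}, Lemma~\ref{L:patch} applies to $\rho$ over $Y\times[1,\infty)$ with
\[
g=\pi_y(g_t),\qquad h=\pi_y(g_ta),\qquad \epsilon(t)=\max_{a\in C}\|[g_t,a]\|+2^{2-t}.
\]
Since $\epsilon(t)\to0$ and $\rho^\infty\cong\rho$, we can take $v:=V(y,t)\pi_y(g_t)$.
\end{proof}

\subsection{Uniqueness (Proof of Proposition~\ref{P:unique})}

\begin{proof}[Proof of Proposition~\ref{P:unique}]
(A) We first embed $\pi$ in $\pi'\oplus\rho$. Let $w$ match the discrete parts, and put $c_t:=e_{t+2}^{1/2}$. The relations \eqref{E:match} hold uniformly for $j$ in any compact subset of $J$, and the sets $\{c_ta\mid t\leq m,\ a\in C\}$ are compact. Replacing $w(y,t)$ by $w(y,\theta(t))$, where $\theta$ is continuous and grows fast enough, we may assume that \eqref{E:match} also holds for the moving elements $j=c_ta$, $a\in C$. Then $x:=w\pi(c_t)$ satisfies
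\[
x\pi(a)\approx\pi'(c_ta)w\approx\pi'(a)\pi'(c_t)w\approx\pi'(a)x,\qquad a\in C.
\]
So $x:\pi\to\pi'$ is an intertwiner, and \eqref{E:match} gives $x^*x\approx\pi(e_{t+2})$ and $xx^*\approx\pi'(e_{t+2})$. By Corollary~\ref{C:tail} and a shift of time, there is an intertwiner $v:\pi\to\rho$ with $v^*v=\pi(1-e_{t+2})$. The column
\[
W:=\begin{pmatrix}x\\ v\end{pmatrix}:\pi\to\pi'\oplus\rho
\]
satisfies $W^*W\approx1$.

(B) Next we embed the complement $q:=1-WW^*$ in $\rho$. We have $q=q^*\approx q^2$. Let $p:=\pi'(e_t)\oplus0$. Since $e_te_{t+2}=e_t$,
\[
pWW^*p=\pi'(e_t)xx^*\pi'(e_t)\oplus0\approx p^2.
\]
Hence $pqp\approx0$, and so $qp\approx0$. Choose an intertwiner $v':\pi'\to\rho$ with $v'^*v'=\pi'(1-e_t)$. Then $z:=(v'\oplus1)q$ is an intertwiner $\pi'\oplus\rho\to\rho\oplus\rho$ with $z^*z=q(1-p)q\approx q$.

(C) As $(\rho\oplus\rho)^\infty\cong\rho$, Lemma~\ref{L:shift} applied to $z\otimes1$ gives an intertwiner $u:(\pi'\oplus\rho)\oplus\rho\to\rho$ with $u^*u\approx q\oplus1$ and $uu^*\approx1$. Define
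\[
U:(\pi'\oplus\rho)\oplus\rho\to\pi\oplus\rho,\qquad U(\xi\oplus\eta):=W^*\xi\oplus u(\xi\oplus\eta).
\]
Then $U^*U\approx(WW^*+q)\oplus1=1$. The diagonal entries of $UU^*$ are $W^*W\approx1$ and $uu^*\approx1$. Its off-diagonal entries are $\approx0$ because $W^*qW\approx0$. Thus $\pi'\oplus\rho\oplus\rho\sim\pi\oplus\rho$.

Finally, $\|\rho(a)\|=\|a+J\|=\|\pi_y(a)+\cK\|$, and likewise for $\pi'$. Proposition~\ref{P:absorb} removes the copies of $\rho$.
\end{proof}

\subsection{Existence (Proof of Proposition~\ref{P:exist})}

The following example shows where the difficulty lies;

\begin{eg}
Let $X$ be the closed unit disc, $K=\T$ and $Y=[0,1]$. Let $\phi_0=0$, and for $y>0$ let $\phi_y$ have the single eigenvalue $(1-y)e^{i/y}$ with a fixed eigenvector. This is a continuous family in $\cD(X,K)$, but the eigenvalue has no limit in $X$ as $y\to0$. Adding a constant unitary summand therefore does not give a continuous family of normal operators.
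\end{eg}

\begin{proof}[Proof of Proposition~\ref{P:exist}]
(A) Let $P_y$ be the projection onto $\cH_y:=\overline{\phi_y(J)\cH}$. Let $\tilde\phi_y$ be the canonical extension of $\phi_y$ to $A$, which is unital on $\cH_y$ and zero on $\cH_y^\perp$. Neither $P_y$ nor $\tilde\phi_y$ need be continuous in $y$.

We claim that for each $n\geq0$ there are isometries $V_n(y):\cH\to\cH_\rho$, norm-continuous in $y$, such that
\[
\Delta_n(a):=V_n\phi(f_na)-\rho(a)V_n\phi(f_n)\quad\text{satisfies}\quad\|\Delta_n(a)\|<2^{2-n},\qquad a\in C.
\]
By Lemma~\ref{L:patch} it suffices to find an isometry for each fixed $y$. For $n=0$ any isometry will do. For $n\geq1$ we have $e_{n-1}f_n=0$, so \eqref{E:local} for $\sigma=\tilde\phi_y$ gives an isometry on $\cH_y$ with error less than $3\cdot2^{-n}$. We extend it to $\cH$ by sending $\cH_y^\perp$ into a second copy of $\cH_\rho$, which does not change $\Delta_n(a)$.

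Write $\rho':=\bigoplus_{n\geq0}\rho$, and let $T:\cH\to\cH_{\rho'}$ be the column $(V_n\phi(f_n))_{n\geq0}$. By \eqref{E:f} we have $T^*T=P$, so $G:=TT^*$ is a projection. For $a\in C$,
\[
\Delta(a):=T\tilde\phi(a)-\rho'(a)T=(\Delta_n(a))_{n\geq0}
\]
is norm-continuous in $y$, being the sum of a uniformly convergent series.

(B) Although $T$ may be discontinuous, we show that $\Delta(a)T^*$ and $G\Delta(a)T^*$ are norm-continuous for $a\in C$. Let $Q_m$ be the projection onto the summands $n\leq m$ of $\cH_{\rho'}$. By \eqref{E:f}, the columns $Q_mT$ and $T\phi(e_k)$ have finitely many non-zero entries, and so they are continuous. Hence so is
\[
GQ_m=T\phi(e_{m+2})\,(Q_mT)^*.
\]
For each $n$ we have $\Delta_n(a)\phi(e_k)\to\Delta_n(a)$ as $k\to\infty$, uniformly in $y$. Therefore $\Delta(a)$ is a uniform limit of functions $Q_m\Delta(a)\phi(e_k)$. It follows that $\Delta(a)T^*$ and $G\Delta(a)T^*$ are uniform limits of the continuous functions
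\[
Q_m\Delta(a)(T\phi(e_k))^*\qquad\text{and}\qquad (GQ_m)\Delta(a)(T\phi(e_k))^*.
\]

(C) Put $G^\perp:=1-G$, $p_0:=1-SS^*$ and $R:=G\otimes S+G^\perp\otimes1$. Then $R$ is an isometry with $RR^*=1-G\otimes p_0$. Hence for each $y$ the mapping $\xi\oplus\eta\mapsto T\xi\otimes\delta_0+R\eta$ is a unitary from $\cH_y\oplus(\cH_{\rho'}\otimes\ell^2)$ onto $\cH_{\rho'}\otimes\ell^2$. It carries $\tilde\phi_y\oplus(\rho')^\infty$ to the unital representation
\[
\pi_y(a):=T\tilde\phi_y(a)T^*\otimes p_0+R(\rho'(a)\otimes1)R^*.
\]
In particular $\pi_y^{-1}(\cK)=J$. Now
\[
G\Delta(a)T^*=T\tilde\phi(a)T^*-G\rho'(a)G,\qquad G^\perp\Delta(a)T^*=-G^\perp\rho'(a)G.
\]
Expanding the definition of $\pi$ therefore gives
\begin{align*}
\pi(a)={}&\rho'(a)\otimes1+G\Delta(a)T^*\otimes p_0\\
&+G^\perp\Delta(a)T^*\otimes(1-S^*)+\bigl(G^\perp\Delta(a^*)T^*\bigr)^*\otimes(1-S).
\end{align*}
The conclusion of (B) extends to all $a\in A$, since $\Delta$ is linear and $\|\Delta(a)\|\leq2\|a\|$. Thus $\pi$ is a continuous family.

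(D) For $j\in J$ we have $\pi(j)=T\phi(j)T^*\otimes p_0$. The function $w\xi:=T\phi(e_t)\xi\otimes\delta_0$ is norm-continuous on $Y\times[1,\infty)$. It satisfies
\[
\|w\phi(j)-\pi(j)w\|\leq\|[e_t,j]\|,\qquad w^*w=\phi(e_t^2),\qquad ww^*=\pi(e_t^2).
\]
Hence $w$ matches $\phi$ with $r\pi$.
\end{proof}

\section{Spectral Flow for Commuting Operators}\label{S:commuting}

Every proper ideal of $C(X)$ is locally split, so Theorem~\ref{T:main} applies. We first allow the essential spectrum to move, then compute the homotopy groups, and finally describe the fundamental group by continuous enumeration.

\subsection{Preliminaries}

For a compact metric space $K$, let $2^K$ be the compact space of its non-empty closed subsets with the Hausdorff metric. We need three known results.

\begin{thm}[{\cite{Seg77}; see also \cite[\S3]{DN90}}]\label{T:Segal}
For a connected compact polyhedron $X$ and a non-empty subpolyhedron $L$, there are natural isomorphisms $\pi_n(\cD(X,L))\cong k_n(X,L)$. The space $\cD(C_0(\R^d))$, $d\geq1$, has the weak homotopy type of the $d$-th space of the connective K-theory spectrum.
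\end{thm}

\begin{thm}[{\cite[\S15]{IN99}}]\label{T:arc}
If $F\in2^K$ meets every component of $K$, then there is an increasing path from $F$ to $K$ in $2^K$.
\end{thm}

\begin{thm}[{\cite{Bla97}}]\label{T:Blanchard}
A separable unital continuous field of nuclear $C^*$-algebras over a compact metrisable space $Z$ has a unital $C(Z)$-linear embedding in $C(Z,\mathcal O_2)$, where $\mathcal O_2$ is the Cuntz algebra.
\end{thm}

We take $0$ as the basepoint of $\cD(J)$. Any two isometries of $\cH$ are joined by a strongly continuous path of isometries, and conjugation by such a path is norm-continuous on $\cK$. Hence conjugation by an isometry is based homotopic to the identity of $\cD(J)$. It follows that direct sum makes $\cD(J)$ an H-space. Its homotopy groups are therefore abelian, and their addition is induced by direct sum.

\subsection{Moving essential spectrum (Proof of Theorem~\ref{T:moving})}

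\begin{lem}\label{L:beta}
There is a continuous mapping $\beta:2^K\to\Rep(C(X))$ such that
\[
\|\beta_F(f)\|=\|\beta_F(f)+\cK\|=\max_F|f|,\qquad F\in2^K,\quad f\in C(X).
\]
\end{lem}
\begin{proof}
The set $\Lambda:=\{(F,x)\in2^K\times K\mid x\in F\}$ is compact, and its projection onto $2^K$ is open. So $C(\Lambda)$ is a continuous field over $2^K$ with fibres $C(F)$. Compose the natural homomorphism $C(X)\to C(\Lambda)$ with the embedding of Theorem~\ref{T:Blanchard}, evaluate at $F$, and represent $\mathcal O_2$ unitally on $\cH$ with infinite multiplicity. In both fields, the norm of a section $b$ in the fibre at $F$ is $\inf\{\|gb\|\mid g\in C(2^K),\ g(F)=1\}$. Hence the embedding is isometric on each fibre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:moving}]
Let $Y$ be a point or a round sphere of positive dimension, and let $\pi:Y\to\cN(X,K)$ be a family. Put $F_y:=\ess(\pi_y)$. Since $\max_{F_y}|f|=\|\pi_y(f)+\cK\|$ is continuous in $y$ for each $f$, the mapping $y\mapsto F_y\in2^K$ is continuous. By Proposition~\ref{P:absorb} and Lemma~\ref{L:homotopy}, the family $\pi$ is homotopic in $\cN(X,K)$ to $y\mapsto\pi_y\oplus\beta_{F_y}$.

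Using the geodesic distance $d$ on $Y$, put
\[
F_{y,t}:=\bigcup_{d(y,y')\leq t}F_{y'},\qquad 0\leq t\leq\operatorname{diam}Y.
\]
This is a homotopy in $2^K$ from $F_y$ to a constant set which meets every component of $K$. By Theorem~\ref{T:arc} we can prolong it until it reaches $K$, keeping $F_y\subseteq F_{y,t}$. Then $\pi_y\oplus\beta_{F_{y,t}}$ is a homotopy in $\cN(X,K)$ ending at a family $\pi'$ in $\cR(X,K)$.

By \eqref{E:inverse}, we get $\pi\simeq\pi'\simeq sr\pi'\simeq sr\pi$ in $\cN(X,K)$. The argument following \eqref{E:inverse} now shows that $r:\cN(X,K)\to\cD(X,K)$ is a weak homotopy equivalence. Together with Theorem~\ref{T:main}, this gives the claim about the inclusion.
\end{proof}

\subsection{Homotopy groups (Proof of Theorem~\ref{T:groups})}

\begin{notation}
Let $X$, $K$ and $K_m$ be as in Theorem~\ref{T:groups}.
\end{notation}

The next lemma is proved by the method of Dold and Thom, as in \cite{Seg77}. We give the argument because $K$ is not assumed to be a polyhedron.

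\begin{lem}\label{L:fibre}
Let $L\supseteq K$ be a subpolyhedron of $X$ all of whose components meet $K$. Then $\cD(L,K)$ is path-connected, and
\[
\cD(L,K)\longrightarrow\cD(X,K)\stackrel{p}{\longrightarrow}\cD(X,L)
\]
is a homotopy fibre sequence, where $p$ is restriction.
\end{lem}
\begin{proof}
Given a point of $\cD(L,K)$, move each eigenvalue to $K$ along a shortest path in $L$. If there are infinitely many eigenvalues, then the lengths of these paths tend to $0$. So we obtain a continuous path to $0$ in $\cD(L,K)$.

Choose an open set $O\supseteq L$ and a homotopy $g_t:X\to X$ fixing $L$ pointwise, with $g_0=\id$, $g_t(O)\subseteq O$ and $g_1(O)\subseteq L$. It acts on $\cD(X,K)$ and $\cD(X,L)$ by moving eigenvalues. Let $B_l\subseteq\cD(X,L)$ consist of the points with at most $l$ eigenvalues, counted with multiplicity, and let $E_l:=p^{-1}(B_l)$. Note that $E_0=\cD(L,K)$. We show by induction that $E_l\to B_l$ is a quasifibration, using the criteria of \cite[Lemma 4K.3]{Hat02}.

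The fibre over $\psi\in B_l$ is a copy of $\cD(L,K)$, formed on the orthogonal complement of the eigenspaces of $\psi$. On $B_l\setminus B_{l-1}$ the projection onto this complement is norm-continuous, so $p$ is a fibre bundle there. The points of $B_l$ with fewer than $l$ eigenvalues in $X\setminus O$ form an open neighbourhood $N$ of $B_{l-1}$. The homotopy $g_t$ deforms $N$ into $B_{l-1}$ and $p^{-1}(N)$ into $E_{l-1}$. On each fibre, $g_1$ acts by adding a fixed finite-dimensional summand with eigenvalues in $L$. These eigenvalues can be moved to $K$ inside $L$, so this mapping of fibres is a homotopy equivalence. Hence $p$ is a quasifibration over $N$, over $B_l\setminus B_{l-1}$ and over their intersection. It is therefore one over $B_l$.

Thus $\pi_n(E_l,E_0)\cong\pi_n(B_l)$. On a compact family the number of eigenvalues in $X\setminus O$ is bounded. So $g_t$, which preserves every $E_l$ and $B_l$, deforms each compact subset of $\cD(X,K)$ into some $E_l$, and each compact subset of $\cD(X,L)$ into some $B_l$. Taking the direct limit over $l$, we get $\pi_n(\cD(X,K),\cD(L,K))\cong\pi_n(\cD(X,L))$.
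\end{proof}

\begin{lem}\label{L:limits}
Let $n\geq1$ and $\Gamma_m:=\pi_n(\cD(K_m,K))$. Then $\varprojlim\Gamma_m=0$ and $\limone\Gamma_m=0$.
\end{lem}
\begin{proof}
For $f\in C_0(X\setminus K)$ and $\phi\in\cD(K_l,K)$ we have
\begin{equation}\label{E:small}
\|\phi(f)\|\leq\max_{K_l}|f|,\qquad\text{and}\qquad\lim_{l\to\infty}\max_{K_l}|f|=0.
\end{equation}
Let $\phi_m$ represent a class in $\Gamma_m$ for each $m$. If these classes are compatible, then $\phi_l$ is based homotopic to $\phi_{l+1}$ in $\cD(K_l,K)$. By \eqref{E:small}, the concatenation of these homotopies for $l\geq m$ converges uniformly to $0$. Hence $[\phi_m]=0$, which proves the first claim.

For arbitrary classes, \eqref{E:small} shows that $\psi_m:=\bigoplus_{l\geq m}\phi_l$ is a continuous family in $\cD(K_m,K)$. We have $[\phi_m]=[\psi_m]-[\psi_{m+1}]$ in $\Gamma_m$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:groups}]
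By Theorem~\ref{T:main} we may replace $\cR(X,K)$ by $\cD(X,K)$, which is path-connected by Lemma~\ref{L:fibre} with $L=X$. Recall Milnor's exact sequence for a tower of based spaces \cite[IX.3.1]{BK72};
\[
0\longrightarrow\limone\pi_{n+1}(Z_m)\longrightarrow\pi_n(\operatorname{holim}Z_m)\longrightarrow\varprojlim\pi_n(Z_m)\longrightarrow0.
\]
By Lemma~\ref{L:fibre}, the homotopy fibre of $\cD(X,K)\to\operatorname{holim}\cD(X,K_m)$ is weakly equivalent to $\operatorname{holim}\cD(K_m,K)$. The latter is weakly contractible by Lemma~\ref{L:limits} and Milnor's sequence. Hence
\[
\pi_n(\cD(X,K))\cong\pi_n(\operatorname{holim}\cD(X,K_m)),\qquad n\geq1.
\]
Now apply Milnor's sequence again, together with Theorem~\ref{T:Segal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:examples}]
(i) We have $\Rep(C(X))=\cN(X,X)$, and $\cD(X,X)$ is a point.

(ii) Take $X=\T$. The group $k_n(\T,K_m)$ vanishes for even $n$. For odd $n\geq1$ it equals $H_1(\T,K_m)\cong H^0(\T\setminus K_m)$. The image of $H^0(\T\setminus K_l)$ in this group depends only on which of the finitely many components of $\T\setminus K_m$ are joined in $\T\setminus K_l$, so it is constant for large $l$. Hence $\limone$ vanishes, and the inverse limit is $H^0(\T\setminus K)$.

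(iii) Let $X$ be a closed disc containing $K$. By functional calculus, the space in question deformation retracts onto $\cR(X,K)$. The homology of $(X,K_m)$ lies in degrees $1$ and $2$, so the Atiyah--Hirzebruch spectral sequence collapses. Thus $k_n(X,K_m)$ equals $\tilde H_0(K_m)$ for odd $n\geq1$, and $H_1(K_m)\cong\tilde H^0(\C\setminus K_m)$ for even $n\geq2$. The first tower has surjective bonding maps, and the second is treated as in (ii).

(iv) For $R>1$ let $X_R$ be the closed ball of radius $R$ in $\R^d$, and let $L_R:=\{x\in X_R\mid|x|\geq1/R\}$, which is connected. The space in question is the increasing union of the spaces $\cN(X_R,L_R)$, and each compact subset lies in one of them. By Theorem~\ref{T:moving}, each is weakly equivalent to $\cD(C_0(\R^d))$. The inclusions correspond to mappings $X_R/L_R\to X_{R'}/L_{R'}$ of spheres of degree one, so they are weak equivalences. Theorem~\ref{T:Segal} gives the claim.
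\end{proof}

The left-hand term in Theorem~\ref{T:groups} can be non-zero for three operators;

\begin{eg}
Let $X$ be a ball in $\R^3$, and let $K$ be the dyadic solenoid. Thus each $K_m$ is a solid torus, in which $K_{m+1}$ winds twice. We have $k_1(X,K_m)=0$ and $k_2(X,K_m)=\Z$, and the bonding maps are multiplication by $2$. Hence $\pi_1(\cR(X,K))$ is the quotient of the $2$-adic integers by $\Z$. There are thus uncountably many homotopy classes of loops of commuting triples with essential spectrum $K$. All of them become trivial in $\cD(X,K_m)$ for every $m$, so none is detected by the eigenvalues outside a neighbourhood of $K$.
\end{eg}

\subsection{Spectral flow}

Let $(Z,z_0)$ be a based compact metric space. As in \cite{ADT21}, let $\cS_\infty(Z,z_0)$ be the space of countable multisets which accumulate only at $z_0$, and in which $z_0$ alone has infinite multiplicity. The distance between two multisets is the infimum of $\sup_jd(s_j,t_j)$ over their enumerations. The eigenvalues of $\phi\in\cD(Z,\{z_0\})$ form such a multiset $\spec(\phi)$.

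\begin{lem}\label{L:sp}
The mapping $\spec:\cD(Z,\{z_0\})\to\cS_\infty(Z,z_0)$ is continuous.
\end{lem}
\begin{proof}
Given $\phi$ and $\epsilon>0$, cover $\spec(\phi)$ by open sets $O_0\ni z_0,O_1,\dots,O_k$ of diameter less than $\epsilon$ with disjoint closures. Choose $g$ vanishing on $\spec(\phi)$ and equal to $1$ off $\bigcup_iO_i$. For $i\geq1$, choose $g_i$ equal to $1$ on $O_i$ and to $0$ on the other sets. If $\phi'$ is close to $\phi$, then $\|\phi'(g)\|<1$, so $\spec(\phi')\subseteq\bigcup_iO_i$. Each $\phi'(g_i)$ is then a projection close to $\phi(g_i)$, hence of the same rank. So the two multisets are within $\epsilon$ of each other.
\end{proof}

By \cite[Theorem 3.1]{ADT21}, every path in $\cS_\infty(Z,z_0)$ has the form $\{\lambda_1(t),\lambda_2(t),\dots\}$ with continuous $\lambda_j:[0,1]\to Z$. Moreover $\lambda_j\to z_0$ uniformly \cite[\S2.6]{ADT21}.

Now let $K$ be a non-empty subpolyhedron of a connected compact polyhedron $X$, and let $Z:=X/K$. Fix a basepoint of $\cN(X,K)$ with no eigenvalues outside $K$. For a based loop $\pi$, any continuous enumeration of $\spec(r\pi)$ consists of loops in $Z$, and all but finitely many of them are null-homotopic. Following \cite{ADT21}, we put
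\[
\flow(\pi):=[\lambda_1]+[\lambda_2]+\dots\in H_1(Z)=H_1(X,K).
\]

\begin{thm}\label{T:flow}
This formula defines an isomorphism $\flow:\pi_1(\cN(X,K))\to H_1(X,K)$.
\end{thm}
\begin{proof}
By Theorem~\ref{T:moving} we may work with loops in $\cD(X,K)=\cD(Z,\{z_0\})$. Choose $g:Z\to Z$ based homotopic to the identity and constant near $z_0$. Applying $g$ to the eigenvalues maps any compact family continuously into a finite symmetric product of $Z$. This gives a homomorphism from $\pi_1(\cD(X,K))$ to the fundamental group of the infinite symmetric product, which is $H_1(Z)$ by the Dold--Thom theorem \cite[\S4.K]{Hat02}. It sends a loop to $\sum_j[g\circ\lambda_j]=\sum_j[\lambda_j]$. Hence $\flow$ is a well-defined homomorphism.

Loops with a single eigenvalue show that $\flow$ is surjective. By Theorem~\ref{T:Segal}, its domain is isomorphic to $k_1(X,K)\cong H_1(X,K)$. A surjection between isomorphic finitely generated abelian groups is injective.
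\end{proof}

\appendix
\section{Failure of Excision without Local Splitting}\label{S:appendix}

The example below uses a familiar tensor norm obstruction to completely positive liftings, together with the approximation theorem of Haagerup and Thorbj{\o}rnsen.

\begin{pro}
There is a separable unital $C^*$-algebra $A$ with an ideal $J\neq A$, such that $\cD(J)$ is contractible but $\cR(A,J)$ is not path-connected.
\end{pro}
\begin{proof}
(A) Let $\mathbb F$ be the free group on $g_1,g_2,g_3$, with regular representation $\lambda$. By \cite{HT05} there are finite-dimensional unitary representations $\sigma_1,\sigma_2,\dots$ with $\|\sigma_k(b)\|\to\|\lambda(b)\|$ for all $b\in C^*(\mathbb F)$. Let $\sigma:=\bigoplus_k\sigma_k$ act on $\cH$. For $t\geq1$, let $h(t)$ act on the $k$-th summand as the scalar $\max(0,1-|t-k|)$. Inside $C_b([1,\infty),\cB(\cH))$ put
\[
x_i:=h\,\sigma(g_i),\qquad J:=C_0([1,\infty),\cK),\qquad A:=C^*(1,x_1,x_2,x_3,J).
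\]
Since $J$ is a cone, $\cD(J)$ is contractible.

The function $\nu(\pi):=\bigl\|\sum_i\pi(x_i)\otimes\overline{\pi(x_i)}\bigr\|$ is continuous on $\Rep(A)$. If $\pi$ contains the evaluation $\mathrm{ev}_k$ at an integer $k$, then $\nu(\pi)=3$, because $\sigma_k\otimes\overline{\sigma_k}$ has an invariant vector. On the other hand, $f(h)\sigma(b)\in J$ for $f\in C_0(0,1]$ and $b\in\ker\lambda$. Hence $f\otimes\lambda(b)\mapsto f(h)\sigma(b)+J$ defines a homomorphism on $C_0(0,1]\otimes C_r^*(\mathbb F)$. Therefore $\pi(J)=0$ implies
\[
\nu(\pi)\leq\Bigl\|\sum_i\lambda(g_i)\otimes\overline{\lambda(g_i)}\Bigr\|=\Bigl\|\sum_i\lambda(g_i)\Bigr\|=2\sqrt2<3,
\]
by Fell's absorption principle and \cite{AO76}.

(B) Let $(\pi_s)_{s\in[0,1]}$ be a path in $\cR(A,J)$. Restrict it to $C_0([1,\infty))\otimes p\subseteq J$, where $p$ is a rank-one projection. By Lemma~\ref{L:sp} and \cite[Theorem 3.1]{ADT21}, its eigenvalues have a continuous enumeration $\mu_j:[0,1]\to[1,\infty]$. We have $\pi_s(J)=0$ if and only if $\mu_j(s)=\infty$ for all $j$. If $\mu_j(s)=k$, then $\pi_s$ contains $\mathrm{ev}_k$.

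Suppose that $\pi_{s_0}(J)=0$. On an interval around $s_0$ we have $\nu(\pi_s)<3$, so no $\mu_j$ takes an integer value there. Since $\mu_j(s_0)=\infty$, each $\mu_j$ equals $\infty$ on the whole interval. Thus $\{s\mid\pi_s(J)=0\}$ is open, and it is clearly closed. If $\rho$ has kernel $J$ and infinite multiplicity, it follows that $\rho$ and $\mathrm{ev}_1\oplus\rho$ lie in different path components of $\cR(A,J)$.
\end{proof}

\end{document}
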